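\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bpsi}{\overline{\psi}}
\newcommand{\Bop}{\mathrm{B}^{\mathrm{op}}_{n-1}(k_F)}

\title[Newforms in cuspidal representations: a short proof]{A short proof of the newform theorems for depth zero and minimax cuspidal representations}
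\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Girsch and Kurinczuk on newforms in depth zero cuspidal representations of $p$-adic $\GL_n$, over any algebraically closed field of characteristic different from $p$. One row operation replaces their case analysis of double cosets. The same argument proves their theorem on minimax cuspidals of integral depth, without complex newform theory or lifting to characteristic zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsubsection*{Newforms}
Let $F$ be a non-archimedean local field with integers $\oo$, maximal ideal $\pp=\varpi\oo$, and residue field $k_F$ of order $q$ and characteristic $p$. Fix $n\geqslant2$, and put $G=\GL_n(F)$ and $K=\GL_n(\oo)$. For $m\geqslant 0$, the matrices in $K$ with last row congruent to $(0,\dots,0,1)$ modulo $\pp^m$ form a group $K(m)$. The \emph{conductor} $c(\pi)$ of a representation $\pi$ of $G$ is the least $m$ with $\pi^{K(m)}\neq0$, and the non-zero fixed vectors at that level are the \emph{newforms}. An irreducible generic complex representation has a newform, unique up to scalar. This is due to Casselman \cite{Cas} for $n=2$, and to Jacquet, Piatetski-Shapiro and Shalika in general \cite{JPSS,Jac,Mat}. Reeder \cite{Ree} determined the fixed vectors of higher level.

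\subsubsection*{Cuspidal representations}
Take coefficients in an algebraically closed field $R$ of characteristic $\ell\neq p$, possibly zero. Cuspidal $R$-representations of $G$ have explicit models as compactly induced representations \cite{BK,Vig}, and these contain the distinguished Bessel vectors of Pa\v{s}k\={u}nas and Stevens \cite{PS}. For complex representations of depth zero, Reeder found the support of the newform in the induced model, using \cite{JPSS} and Bushnell's conductor formula \cite{Bus}; for $n=2$ see also \cite{KR}. Girsch and Kurinczuk \cite{GK} treated every $R$, in depth zero and for minimax cuspidals of integral depth, and expressed the newform as an average of the Bessel vector. Groutides \cite{Gro} builds on their results to invert this averaging and to construct test vectors.

In depth zero, the proof in \cite{GK} lists representatives for the double cosets in a Mackey decomposition and eliminates them family by family, in one case by an induction on block matrices. The minimax proof is different, and rests on \cite{JPSS}, \cite{Bus} and a lifting argument with projective envelopes. We answer two questions affirmatively:
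\begin{enumerate}
\item Can the double cosets which carry fixed vectors be found without listing the others?
\item Is there one direct argument, over $R$, for both families?
\end{enumerate}

\subsubsection*{Our results}
Write $Z$ for the centre of $G$, $U$ for the upper unitriangular subgroup, and $P$ for the mirabolic subgroup. Let $\Bop$ be the lower triangular Borel subgroup of $\GL_{n-1}(k_F)$, placed in the top left corner of $\GL_n(k_F)$. Fix $\psi:F\to R^\times$ of conductor $\oo$. The Bessel function $B_\tau$ and the Bessel vector $\cB$ are defined in Sections \ref{ss:bessel} and \ref{s:zero}. We prove the main theorem of \cite{GK}, in the following form.

\begin{theorem}[Theorem \ref{thm:zero}, Proposition \ref{prop:coeff} and Corollary \ref{cor:whit}]
Let $\pi=\ind_{ZK}^G(\widetilde\tau)$ be a depth zero cuspidal $R$-representation of type $(K,\tau)$, and put $\Sigma=\diag(\varpi^{n-1},\dots,\varpi,1)$.
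\begin{enumerate}
\item
\begin{enumerate}
\item (Conductor and support) We have $c(\pi)=n$, and $\dim\pi^{K(m)}=\binom{m-1}{n-1}$ for $m\geqslant n$. The functions in the line $\pi^{K(n)}$ are supported in $ZK\Sigma K(n)$.
\item (Bessel formulae) There is a unique newform with $f_\new(\Sigma)=\sum_{b\in\Bop}b\cdot B_\tau$. For exactly one $R$-Haar measure $dk$ on $K(n)$,
\[f_\new(g)=\int_{K(n)}\cB(gk\Sigma^{-1})\,dk\qquad(g\in G).\]
\end{enumerate}
\item (Matrix coefficients) Pair the Whittaker models of $\tau$ and $\tau^\vee$ by summing over $U(k_F)\backslash P(k_F)$. The coefficient $c_{f_\new,f_\new^\vee}$ is non-zero, bi-$K(n)$-invariant, and supported in $ZK(n)\Sigma^{-1}K\Sigma K(n)$. Write $ZK\Sigma K(n)=\bigsqcup_iZK\Sigma y_i$ with $y_i\in K(n)$, and $I_g=\{(i,j):g\in y_j^{-1}Z\Sigma^{-1}K\Sigma y_i\}$. Then
\[c_{f_\new,f_\new^\vee}(g)=\sum_{(i,j)\in I_g}\ \sum_{b,b'\in\Bop}B_\tau(b\Sigma y_jgy_i^{-1}\Sigma^{-1}b')\qquad(g\in G).\]
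Summing over $U(k_F)\backslash\GL_n(k_F)$ in the pairing, as in \cite{GK}, multiplies this by
\[\frac{|\GL_n(k_F)|}{|U(k_F)|\dim\tau}=q^n-1.\]
\item (Whittaker functions) The newform in the $\psi$-Whittaker model is non-zero at $1$ and supported in $ZU\Sigma^{-1}K\Sigma K(n)$. Normalized at $1$, it is given in terms of Gelfand's Whittaker function by
\[W_\new(g)=\int_{K(n)}W_{\mathrm{Gel}}(\Sigma gk\Sigma^{-1})\,dk\qquad(g\in G).\]
\end{enumerate}
\end{theorem}

The choice of pairing in (2) is a small correction to \cite{GK}. Their formula holds for every $R$, but if $\ell$ divides $q^n-1$ then their pairing is identically zero, and the non-vanishing assertion needs the normalization used here.

The new step is Lemma \ref{lem:key}. For $g\in G$ we look at the last row of $g^{-1}$, and at the position $r$ of its last entry of maximal absolute value. Once $g$ is in Cartan form, either $r=n$ and the double coset of $g$ contains a diagonal matrix, or an operation on the $r$-th row shows that it carries no fixed vector. This replaces Lemma 4.3 and Propositions 4.4--4.6 of \cite{GK}. Parts (2) and (3) then follow formally, without character sums.

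Allowing positive depth in this lemma only changes an exponent. In Section \ref{s:minimax} we deduce the main minimax theorem of \cite{GK} and its Whittaker corollary, together with the dimensions of the spaces of oldforms over $R$. That section is not needed for the theorem above. The separate result \cite[Proposition 3.4]{GK}, on congruences between arbitrary supercuspidals, is neither used nor reproved.

No result of \cite{GK} is assumed, but we keep several ideas from it: the plan of finding unipotent radicals in the Mackey stabilizers, the treatment of diagonal cosets (Lemma \ref{lem:diag} in depth zero), and the Bruhat argument of Section \ref{s:zero}. The Whittaker functional of Section \ref{ss:whit}, and the use of the mirabolic subgroup in Section \ref{s:minimax}, follow \cite{BH,PS}.

\section{Notation}

\subsection{Smooth representations}
Representations are smooth and on $R$-vector spaces. Groups act on induced representations by right translation. An $R$-Haar measure on a compact open subgroup of $G$, or on $U$, is unique up to scalar and gives non-zero volume to open pro-$p$ subgroups \cite[I.2]{Vig}.

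Put $K^i=1+\M_n(\pp^i)$ for $i\geqslant1$, and let $E_{ij}$ be the matrix units. Let $e$ be the row vector $(0,\dots,0,1)$, so that $P=\{g\in G:eg=e\}$ and $K\cap P\subseteq K(m)$ for all $m$. Set
\[L=\{b\in K\cap P: b\text{ is lower triangular}\}.\]
Its reduction modulo $\pp$ is $\Bop$.

The character $\psi$ is trivial on $\oo$ and not on $\pp^{-1}$. For $u\in U$ put $\psi(u)=\psi(\sum_iu_{i,i+1})$. If $\pi$ is an irreducible cuspidal representation of $G$, then $\Hom_U(\pi,\psi)$ is one-dimensional \cite[III.1]{Vig}. We need this only for statements about Whittaker models.

\subsection{Bessel functions}\label{ss:bessel}
Define $\bpsi$ on $k_F$ by $\bpsi(\overline x)=\psi(\varpi^{-1}x)$, and extend it to $U(k_F)$ as above. Every non-trivial character of $k_F$ arises from some $\psi$. Let $\tau$ be a cuspidal representation of $\GL_n(k_F)$: it is irreducible, and the unipotent radical of a proper parabolic subgroup fixes no non-zero vector. We use the classical fact (\cite{Gel}, and \cite[III.1]{Vig} for general $R$) that
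\begin{quote}
\emph{the restriction of $\tau$ to $P(k_F)$ is irreducible and isomorphic to $\ind_{U(k_F)}^{P(k_F)}(\bpsi)$.}
\end{quote}
By Frobenius reciprocity, $\Hom_{U(k_F)}(\tau,\bpsi)$ is then a line, and we identify $\tau$ with its Whittaker model in $\ind_{U(k_F)}^{\GL_n(k_F)}(\bpsi)$. It follows that:
\begin{enumerate}[(B1)]
\item restriction of functions is an isomorphism $\tau\to\ind_{U(k_F)}^{P(k_F)}(\bpsi)$;
\item a unique $B_\tau\in\tau$ equals $\bpsi$ on $U(k_F)$ and vanishes on the rest of $P(k_F)$.
\end{enumerate}
By (B1) we have $u\cdot B_\tau=\bpsi(u)B_\tau$ for $u\in U(k_F)$, so $B_\tau$ is the usual \emph{Bessel function}.

\section{Newforms for representations induced from \texorpdfstring{$ZK$}{ZK}}\label{s:general}

Fix $d\geqslant0$; the depth zero case is $d=0$. Put
\[c=n(d+1),\qquad \Sigma=\diag(\varpi^{n-1},\dots,\varpi,1)^{d+1},\]
and define a character of $U$ by $\chi(u)=\psi(\Sigma^{-1}u\Sigma)=\psi(\varpi^{-d-1}\sum_iu_{i,i+1})$. For $1\leqslant r<n$ let
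\[N_r=\left\{\begin{pmatrix}1_r&0\\X&1_{n-r}\end{pmatrix}:X\in\M_{(n-r)\times r}(\pp^d)\right\}.\]
Consider a representation $\rho$ of $ZK$ trivial on $K^{d+1}$, a linear form $\varepsilon\in\Hom_{U\cap K}(\rho,\chi)$, and a vector $v_0\in\rho$, such that:
\begin{enumerate}[(H1)]
\item $\rho^{N_r}=0$ for $1\leqslant r<n$;
\item $\varepsilon$ is injective on $\rho^L$;
\item $\varepsilon(v_\new)\neq0$, where $v_\new=\sum_{b\in L/(L\cap K^{d+1})}\rho(b)v_0$.
\end{enumerate}
Thus $\rho^L$ is the line spanned by $v_\new$. We verify these conditions in Sections \ref{s:zero} and \ref{s:minimax}. Let $\pi=\ind_{ZK}^G(\rho)$, and let $\cB\in\pi$ be the function supported on $ZK$ with $\cB(1)=v_0$.

\begin{thm}\label{thm:general}
Assume (H1)--(H3).
\begin{enumerate}
\item The space $\pi^{K(m)}$ is zero for $m<c$, and has dimension $\binom{m-c+n-1}{n-1}$ for $m\geqslant c$.
\item The line $\pi^{K(c)}$ is spanned by a function $f_\new$ with support $ZK\Sigma K(c)$ and $f_\new(\Sigma)=v_\new$.
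\item We have $f_\new=\int_{K(c)}\pi(k\Sigma^{-1})\cB\,dk$ for exactly one $R$-Haar measure $dk$, namely the one giving $K(c)\cap\Sigma^{-1}K^{d+1}\Sigma$ volume $1$.
\end{enumerate}
\end{thm}

\subsection{Mackey theory}
Fix $m\geqslant0$. For $g\in G$ put $H_g=ZK\cap gK(m)g^{-1}$. Its elements have unit determinant, so $H_g\subseteq K$. Evaluation at representatives gives
\begin{equation}\label{eq:mackey}
\pi^{K(m)}\simeq\bigoplus_{g\in ZK\backslash G/K(m)}\rho^{H_g}.
\end{equation}
Let $T^+$ be the set of matrices $t=\diag(\varpi^{a_1},\dots,\varpi^{a_n})$ with $a_1\geqslant\dots\geqslant a_n=0$. The Cartan decomposition reads $G=\bigsqcup_{t\in T^+}ZKtK$. Since $(t^{-1}yt)_{ij}=\varpi^{a_j-a_i}y_{ij}$, we have
\begin{equation}\label{eq:contract}
t^{-1}yt\in K\quad\text{for all $t\in T^+$ and all lower triangular $y\in K$.}
\end{equation}

\subsection{The contributing double cosets}

\begin{lemma}\label{lem:key}
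If $\rho^{H_g}\neq0$, then $g\in ZKtK(m)$ for some $t\in T^+$.
\end{lemma}

\begin{proof}
We may assume $g=tk$ with $t\in T^+$ and $k\in K$. Put $w=eg^{-1}=(w_1,\dots,w_n)$. If $y\in K$ is lower triangular and $wy=w$, then $g^{-1}yg$ lies in $K$ by \eqref{eq:contract} and fixes $e$, so $y\in H_g$.

Let $r$ be the largest index for which $|w_r|$ is maximal, and suppose $r<n$. For $x\in N_r$, the row vector $\delta=w_r^{-1}w(x-1)$ is a combination of the rows of $x-1$ of index $i>r$, with coefficients $w_i/w_r\in\pp$. So its entries lie in $\pp^{d+1}$ and vanish beyond the $r$-th. Subtract $\delta$ from the $r$-th row of $x$. The resulting matrix $y$ is lower triangular, is congruent to $x$ modulo $\pp^{d+1}$, and satisfies
\[wy=wx-w_r\delta=w.\]
Hence $\rho(x)=\rho(y)$ fixes $\rho^{H_g}$ pointwise, for every $x\in N_r$. This contradicts (H1).

So $r=n$, and replacing the last row of the identity matrix by $w_n^{-1}w$ gives a lower triangular $y\in K$. By \eqref{eq:contract}, $k'=t^{-1}yg$ lies in $K$, and its last row is $w_n^{-1}e$. Thus $w_n$ is a unit, $w_nk'\in K\cap P$, and $g=(w_ny)^{-1}t(w_nk')\in KtK(m)$.
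\end{proof}

\begin{lemma}\label{lem:diag}
Let $t=\diag(\varpi^{a_1},\dots,\varpi^{a_n})\in T^+$, and put $a_0=m$. If $a_i-a_{i+1}>d$ for all $0\leqslant i<n$, then $L\subseteq H_t\subseteq LK^{d+1}$, so $\rho^{H_t}=Rv_\new$. Otherwise $\rho^{H_t}=0$.
\end{lemma}

\begin{proof}
The group $H_t$ consists of those $h\in K$ with
\[h_{ij}\in\pp^{a_i-a_j}\quad(i<j),\qquad (h-1)_{nj}\in\pp^{a_0-a_j}\quad(1\leqslant j\leqslant n).\]
So it always contains $L$, and the first assertion follows. If $a_0-a_1\leqslant d$, then $H_t\supseteq N_1$ and we apply (H1). If $a_i-a_{i+1}\leqslant d$ for some $i\geqslant1$, then $H_t$ contains $1+\pp^dE_{i,i+1}$, on which $\chi$ is non-trivial. Then $\varepsilon$ vanishes on $\rho^{H_t}\subseteq\rho^L$, and we apply (H2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
By \eqref{eq:mackey} and the two lemmas, $\dim\pi^{K(m)}$ is the number of ways to write $m$ as an ordered sum of $n$ integers $a_i-a_{i+1}\geqslant d+1$. This gives (1). For $m=c$ the only solution is $t=\Sigma$, which gives (2).

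The integral in (3) is $K(c)$-invariant, so by (2) it is determined by its value at $\Sigma$. Take $m=c$. Then $\cB(\Sigma k\Sigma^{-1})$ vanishes unless $\Sigma k\Sigma^{-1}$ lies in $H_\Sigma=L(H_\Sigma\cap K^{d+1})$. Hence
\[\int_{K(c)}\cB(\Sigma k\Sigma^{-1})\,dk=\mathrm{vol}\big(K(c)\cap\Sigma^{-1}K^{d+1}\Sigma\big)\,v_\new.\]
The group on the right is open and pro-$p$, so exactly one measure gives it volume $1$.\qed

\section{Newform vectors in depth zero}\label{s:zero}

The depth zero cuspidal representations of $G$ are the representations $\pi=\ind_{ZK}^G(\widetilde\tau)$, where $\widetilde\tau(zk)=\omega_\pi(z)\tau(\overline k)$ extends a cuspidal representation $\tau$ of $\GL_n(k_F)$ \cite[III.3.3]{Vig}. In Section \ref{s:general} take
\[d=0,\qquad\rho=\widetilde\tau,\qquad\varepsilon(W)=W(1),\qquad v_0=B_\tau.\]
Then $\cB$ is the \emph{Bessel vector} of $\pi$.

\begin{thm}\label{thm:zero}
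We have $c(\pi)=n$, and $\dim\pi^{K(m)}=\binom{m-1}{n-1}$ for $m\geqslant n$. The line $\pi^{K(n)}$ is spanned by a function $f_\new$ with support $ZK\Sigma K(n)$ such that
\[f_\new(\Sigma)=\sum_{b\in\Bop}b\cdot B_\tau,\qquad f_\new(g)=\int_{K(n)}\cB(gk\Sigma^{-1})\,dk\quad(g\in G),\]
the second formula holding for exactly one $R$-Haar measure.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem \ref{thm:general}. Condition (H1) is the cuspidality of $\tau$. By (B2) we have $\varepsilon(v_\new)=\sum_bB_\tau(b)=1$, which gives (H3).

For (H2), let $W\in\tau$ be fixed by $\Bop$, with $W(1)=0$. By the Bruhat decomposition of $\GL_{n-1}(k_F)$, the group $P(k_F)$ is the union of the sets $U(k_F)\sigma\Bop$, over the permutation matrices $\sigma\in\GL_{n-1}(k_F)$. A non-trivial permutation has a descent. So if $\sigma\neq1$, there is an $i$ such that $\sigma^{-1}(1+xE_{i,i+1})\sigma\in\Bop$ for all $x\in k_F$. Then $W(\sigma)=\bpsi(x)W(\sigma)$ for all $x$, and $W(\sigma)=0$. Thus $W$ vanishes on $P(k_F)$, and $W=0$ by (B1).
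\end{proof}

\section{Matrix coefficients and Whittaker functions}

\subsection{Matrix coefficients in depth zero}
Keep the notation of Section \ref{s:zero}. Replacing $(\widetilde\tau,\psi)$ by $(\widetilde\tau^\vee,\psi^{-1})$ gives $\pi^\vee$, $B_{\tau^\vee}$, $\cB^\vee$ and $f_\new^\vee$. For a non-degenerate invariant pairing of $\tau$ with $\tau^\vee$, the form $\langle\,\cdot\,,B_{\tau^\vee}\rangle$ spans the line $\Hom_{U(k_F)}(\tau,\bpsi)$. We scale the pairing so that
\begin{equation}\label{eq:pair}
\langle W,B_{\tau^\vee}\rangle=W(1)\qquad(W\in\tau).
\end{equation}

\begin{lemma}\label{lem:pair}
For $W\in\tau$ and $W'\in\tau^\vee$,
\[\sum_{x\in U(k_F)\backslash P(k_F)}W(x)W'(x)=\langle W,W'\rangle,\qquad\sum_{x\in U(k_F)\backslash\GL_n(k_F)}W(x)W'(x)=\kappa\langle W,W'\rangle,\]
where $\kappa$ is the integer $|\GL_n(k_F)|/(|U(k_F)|\dim\tau)=q^n-1$.
\end{lemma}

\begin{proof}
We have $W'=\sum_{x\in U(k_F)\backslash P(k_F)}W'(x)\,x^{-1}\cdot B_{\tau^\vee}$, since the two sides agree on $P(k_F)$. With \eqref{eq:pair} this gives the first formula. By invariance, each of the $q^n-1$ cosets in $P(k_F)\backslash\GL_n(k_F)$ contributes $\langle W,W'\rangle$ to the second sum. Finally, $|U(k_F)|\dim\tau=|P(k_F)|$ by (B1).
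\end{proof}

Pair $\pi$ with $\pi^\vee$ by $\langle f,f'\rangle=\sum_{x\in ZK\backslash G}\langle f(x),f'(x)\rangle$, and put $c_{f,f'}(g)=\langle\pi(g)f,f'\rangle$. Regard $B_\tau$ as a function on $G$, with value $\omega_\pi(z)B_\tau(\overline k)$ at $zk\in ZK$ and zero elsewhere. Then \eqref{eq:pair} gives $c_{\cB,\cB^\vee}=B_\tau$.

\begin{proposition}\label{prop:coeff}
The coefficient $c_{f_\new,f_\new^\vee}$ is non-zero, bi-$K(n)$-invariant, and supported in $ZK(n)\Sigma^{-1}K\Sigma K(n)$. With $y_i$ and $I_g$ as in the introduction, and the measure of Theorem \ref{thm:zero}, we have for all $g\in G$
\begin{align*}
c_{f_\new,f_\new^\vee}(g)&=\sum_{(i,j)\in I_g}\ \sum_{b,b'\in\Bop}B_\tau(b\Sigma y_jgy_i^{-1}\Sigma^{-1}b')\\
&=\int_{K(n)}\int_{K(n)}c_{\cB,\cB^\vee}(\Sigma k'gk\Sigma^{-1})\,dk'\,dk.
\end{align*}
\end{proposition}

\begin{proof}
Invariance is clear. The coefficient is non-zero because the translates of $f_\new$ span the irreducible representation $\pi$ and the pairing is non-degenerate. Lift the elements of $\Bop$ to $L$. Comparing supports, and values at the points $\Sigma y_i$, we find
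\[f_\new=\sum_i\sum_{b\in\Bop}\pi(y_i^{-1}\Sigma^{-1}b)\cB,\]
and likewise for $f_\new^\vee$. Expanding the pairing gives the first formula, with a sum over all $(i,j)$. The terms with $(i,j)\notin I_g$ vanish, as $B_\tau$ is supported in $ZK$. This also bounds the support. Inserting the integral of Theorem \ref{thm:zero} instead gives the second formula.
\end{proof}

\subsection{Whittaker newforms}\label{ss:whit}
Return to the setting of Section \ref{s:general}, with $\pi$ irreducible and cuspidal. As $U\cap ZK=U\cap K$, the sum
\[\cL(f)=\sum_{u\in(U\cap K)\backslash U}\chi(u)^{-1}\varepsilon(f(u))\qquad(f\in\pi)\]
is finite. It defines $\cL\in\Hom_U(\pi,\chi)$, and so $\cL\circ\pi(\Sigma)\in\Hom_U(\pi,\psi)$. The $\chi$-Whittaker function $W_0(g)=\cL(\pi(g)\cB)$ vanishes outside $UZK$, and
\begin{equation}\label{eq:W0}
W_0(uh)=\chi(u)\,\varepsilon(\rho(h)v_0)\qquad(u\in U,\ h\in ZK).
\end{equation}

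\begin{proposition}\label{prop:whit}
We have $\cL(\pi(\Sigma)f_\new)=\varepsilon(v_\new)\neq0$. The $\psi$-Whittaker newform $W_\new$ with $W_\new(1)=1$ is supported in $ZU\Sigma^{-1}K\Sigma K(c)$, and for the measure of Theorem \ref{thm:general}
\[W_\new(g)=\varepsilon(v_\new)^{-1}\int_{K(c)}W_0(\Sigma gk\Sigma^{-1})\,dk\qquad(g\in G).\]
\end{proposition}

\begin{proof}
Let $u\in U$ satisfy $f_\new(u\Sigma)\neq0$. Then $u\Sigma\in ZK\Sigma K$, and taking determinants shows that $u\Sigma\in K\Sigma K$. It is standard that this forces $u\in K$. Indeed, every minor of $u\Sigma$ of size $n-j+1$ lies in $D_j\oo$, where $D_j=\Sigma_{jj}\cdots\Sigma_{nn}$, and for $i<j$ the minor on rows $i,j+1,\dots,n$ and columns $j,\dots,n$ equals $u_{ij}D_j$. So only the trivial coset contributes to $\cL(\pi(\Sigma)f_\new)$, which proves the first assertion.

Hence $W_\new(g)=\varepsilon(v_\new)^{-1}\cL(\pi(\Sigma g)f_\new)$. Substituting Theorem \ref{thm:general}(3) gives the integral formula, and the bound on the support follows from that for $W_0$.
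\end{proof}

In depth zero, \eqref{eq:W0} reads $W_0(uzk)=\chi(u)\omega_\pi(z)B_\tau(\overline k)$. Thus $W_0$ is Gelfand's Whittaker function $W_{\mathrm{Gel}}$ for the character $\chi=\psi^{\Sigma^{-1}}$.

\begin{cor}\label{cor:whit}
Let $\pi$ be cuspidal of depth zero. Then $W_\new$ is supported in $ZU\Sigma^{-1}K\Sigma K(n)$, and
\[W_\new(g)=\int_{K(n)}W_{\mathrm{Gel}}(\Sigma gk\Sigma^{-1})\,dk=\int_U\psi(u)^{-1}c_{f_\new,f_\new^\vee}(ug)\,du,\]
where $dk$ is the measure of Theorem \ref{thm:zero} and $du$ gives $U\cap\Sigma^{-1}K\Sigma$ volume $1$.
\end{cor}

\begin{proof}
As $\varepsilon(v_\new)=1$, only the last expression needs proof. Coefficients of $\pi$ have compact support modulo $Z$, hence compact support on $U$. Let $\cL^\vee$ be the analogue of $\cL$ for $\pi^\vee$. By uniqueness of Whittaker functionals, applied in each variable, there is a constant $C$ with
\[\int_U\psi(u)^{-1}c_{f,f'}(u)\,du=C\,\cL(\pi(\Sigma)f)\,\cL^\vee(\pi^\vee(\Sigma)f')\qquad(f\in\pi,\ f'\in\pi^\vee).\]
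For $f=\pi(\Sigma^{-1})\cB$ and $f'=\pi^\vee(\Sigma^{-1})\cB^\vee$, the integrand is the characteristic function of $U\cap\Sigma^{-1}K\Sigma$, so $C=1$. Now take $f=\pi(g)f_\new$ and $f'=f_\new^\vee$.
\end{proof}

This completes the proof of the theorem in the introduction.

\section{Newform vectors in minimax cuspidals of integral depth}\label{s:minimax}

\subsection{The inducing data}
We recall the construction of these representations from \cite{BK,Vig,PS}, in the coordinates of \cite[Section 6.4]{GK}, where the depth is called $m$. Let $d\geqslant1$, and put $s=\lfloor(d+1)/2\rfloor$ and $s'=\lfloor d/2\rfloor+1$. Then $1\leqslant s\leqslant s'\leqslant d$ and $s+s'=d+1$.

Let $\gamma\in\M_n(\oo)$ be the companion matrix of a monic polynomial which is irreducible modulo $\pp$. So for $j<n$ its $j$-th column is the $(j+1)$-th standard basis vector. Put $\beta=\varpi^{-d}\gamma$. The field $E=F[\beta]$ is unramified of degree $n$, with integers $\oo_E=\oo[\gamma]$ and maximal ideal $\pp_E=\varpi\oo_E$. Set
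\[H^1=(1+\pp_E)K^{s'},\quad J^1=(1+\pp_E)K^s,\quad\bJ=E^\times K^s,\quad Q=(U\cap J^1)H^1.\]
The character $\psi_\beta(y)=\psi(\varpi^{-d-1}\Tr(\gamma(y-1)))$ of $K^{s'}$ is normalized by $\bJ$. Let $\theta$ be a character of $H^1$ extending it. Then $\theta_\chi(uh)=\chi(u)\theta(h)$ defines a character of $Q$, and $\eta=\ind_Q^{J^1}(\theta_\chi)$ is irreducible and extends to $\bJ$. The \emph{minimax cuspidal representations of depth $d$} are the representations $\pi=\ind_\bJ^G(\bl)$, where $\bl$ is such an extension.

Let $\xi\in\eta$ be $\theta_\chi$, extended by zero to $J^1$. The Pa\v{s}k\={u}nas--Stevens Bessel function is $\mathcal J(j)=(\bl(j)\xi)(1)$; it is the image of $\xi$ in the model of $\bl$ inside the functions on $\bJ$. The Bessel vector $\cB\in\pi$ is supported on $\bJ$, with $\cB(1)=\xi$. The Whittaker function $W_{\mathrm{PS}}$ of \cite[Theorem 5.8]{PS} is supported in $U\bJ$, with $W_{\mathrm{PS}}(uj)=\chi(u)\mathcal J(j)$.

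\subsection{Newform vectors}
Take $c=n(d+1)$ and $\Sigma$ as in Section \ref{s:general}, and put $S=J^1\cap\Sigma K(c)\Sigma^{-1}$. The next theorem contains \cite[Theorem 6.5 and Corollary 6.8]{GK}.

\begin{thm}\label{thm:minimax}
Let $\pi=\ind_\bJ^G(\bl)$ be as above.
\begin{enumerate}
\item We have $c(\pi)=c$, and $\dim\pi^{K(m)}=\binom{m-c+n-1}{n-1}$ for $m\geqslant c$.
\item The line $\pi^{K(c)}$ is spanned by a function $f_\new$ supported on $\bJ\Sigma K(c)$. Its value $f_\new(\Sigma)\in\eta$ has support $QS=J^1$, and $f_\new(\Sigma)(hk)=\theta_\chi(h)$ for $h\in Q$ and $k\in S$.
\item For exactly one $R$-Haar measure on $K(c)$ we have $f_\new(g)=\int_{K(c)}\cB(gk\Sigma^{-1})\,dk$ for all $g\in G$. For the same measure, $W_\new(g)=\int_{K(c)}W_{\mathrm{PS}}(\Sigma gk\Sigma^{-1})\,dk$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:groups}
We have $ZK=\bJ(K\cap P)$, and
\[\bJ\cap P\subseteq K^s,\qquad J^1=Q(L\cap K^s),\qquad U\cap\bJ L=U\cap K^s,\qquad Q\cap L=L\cap K^{s'}.\]
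The character $\theta_\chi$ is trivial on $Q\cap L$.
\end{lemma}

\begin{proof}
The map $a\mapsto ea$ from $\oo_E$ to $\oo^n$ is injective modulo $\pp$, because $\oo_E/\pp_E$ is a field. So it is an isomorphism of $\oo$-modules, and extends to an isomorphism $E\to F^n$. Thus for $k\in K$ there is a unique $a\in E^\times$ with $ak\in P$, given by $ea=ek^{-1}$. It is a unit, and it lies in $1+\pp_E^i\subseteq K^i$ if $k\in K^i$. Hence
\[ZK=\bJ(K\cap P),\qquad\bJ\cap P\subseteq K^s,\qquad H^1\cap P\subseteq K^{s'},\qquad J^1=(1+\pp_E)(K^s\cap P).\]
The Iwahori decomposition $K^s\cap P=(U\cap K^s)(L\cap K^s)$ now gives $J^1=Q(L\cap K^s)$. By the two inclusions, an element of $U\cap\bJ L$ is both upper unitriangular and lower triangular modulo $\pp^s$, and an element of $Q\cap L$ is so modulo $\pp^{s'}$. This determines both intersections. Finally, $\Tr(\gamma(y-1))=\sum_iy_{i,i+1}$ for $y\in P$, and this vanishes for $y\in L$.
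\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
Put $\rho=\ind_\bJ^{ZK}(\bl)$, so that $\pi\simeq\ind_{ZK}^G(\rho)$. Let $v_0\in\rho$ be supported on $\bJ$ with $v_0(1)=\xi$, and define $\varepsilon\in\Hom_{U\cap K}(\rho,\chi)$ by
\[\varepsilon(\phi)=\sum_{u\in(U\cap K^s)\backslash(U\cap K)}\chi(u)^{-1}\phi(u)(1).\]
By Lemma \ref{lem:groups}, $\varepsilon(\phi)=\phi(1)(1)$ whenever $\phi$ is supported in $\bJ L$. The group $K^{s'}$ acts on $\eta$ by $\psi_\beta$, so for $\phi\in\rho$, $x\in K$ and $y\in K^{s'}$,
\begin{equation}\label{eq:orbit}
\phi(xy)=\psi\big(\varpi^{-d-1}\Tr(\gamma'(y-1))\big)\,\phi(x),\qquad\text{where }\gamma'=x^{-1}\gamma x.
\end{equation}
In particular $\rho$ is trivial on $K^{d+1}$. We check (H1)--(H3).

(H1) This is a familiar property of very cuspidal representations (cf.\ \cite{Car} and \cite[Theorem 4.3]{AOPS}). If $\phi$ is fixed by $N_r$ and $\phi(x)\neq0$, then \eqref{eq:orbit} gives $\gamma'_{ij}\in\pp$ for $i\leqslant r<j$. This is impossible, since the characteristic polynomial of $\gamma'$ is irreducible modulo $\pp$.

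(H2) Let $\phi\in\rho^L$, and let $x\in K\cap P$ satisfy $\phi(x)\neq0$. Taking $y\in L\cap K^{s'}$ in \eqref{eq:orbit} gives $\gamma'_{ij}\in\pp^s$ for $i\leqslant j<n$. Put $z=x^{-1}$, which has last row $e$, and compare entries in $z\gamma=\gamma'z$:
\[z_{i,j+1}\equiv\sum_{l<i}\gamma'_{il}z_{lj}\pmod{\pp^s}\qquad(i\leqslant j<n).\]
By induction on $i$, the entries of $z$ above the diagonal lie in $\pp^s$. So $x\in K^sL$. As $ZK=\bJ(K\cap P)$, the function $\phi$ is supported in $\bJ L$, and is therefore determined by $\phi(1)$. This vector of $\eta$ is fixed by $L\cap K^s$. Since $J^1=Q(L\cap K^s)$, it is determined in turn by $\phi(1)(1)=\varepsilon(\phi)$.

(H3) The vector $v_\new$ is supported in $\bJ L$. By Lemma \ref{lem:groups},
\[\varepsilon(v_\new)=\sum_{b\in(L\cap K^s)/(L\cap K^{d+1})}\xi(b)=[L\cap K^{s'}:L\cap K^{d+1}].\]
This is a power of $p$, so it is non-zero in $R$.

Theorem \ref{thm:general} now gives (1). Divide its newform and its measure by $\varepsilon(v_\new)$, and pass to the model $\ind_\bJ^G(\bl)$ by sending $f$ to $g\mapsto f(g)(1)$. The resulting $f_\new$ satisfies $f_\new(\Sigma)(1)=1$, and is supported on $\bJ L\Sigma K(c)$. This set equals $\bJ\Sigma K(c)$, because $\Sigma^{-1}L\Sigma\subseteq K(c)$. The vector $f_\new(\Sigma)$ is fixed by $S$, and $S\supseteq L\cap K^s$, which proves (2). Under this change of model the two vectors called $\cB$ correspond, and \eqref{eq:W0} shows that $W_0=W_{\mathrm{PS}}$. So (3) follows from Theorem \ref{thm:general}(3) and Proposition \ref{prop:whit}.
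\end{proof}

\begin{thebibliography}{AOPS10}

\bibitem[AOPS10]{AOPS} A.-M. Aubert, U. Onn, A. Prasad and A. Stasinski, \emph{On cuspidal representations of general linear groups over discrete valuation rings}, Israel J. Math. \textbf{175} (2010), 391--420; arXiv:0706.0058.

\bibitem[BH98]{BH} C. J. Bushnell and G. Henniart, \emph{Supercuspidal representations of $\GL_n$: explicit Whittaker functions}, J. Algebra \textbf{209} (1998), 270--287.

\bibitem[BK93]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem[Bus87]{Bus} C. J. Bushnell, \emph{Hereditary orders, Gauss sums and supercuspidal representations of $\GL_N$}, J. Reine Angew. Math. \textbf{375/376} (1987), 184--210.

\bibitem[Car84]{Car} H. Carayol, \emph{Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{17} (1984), 191--225.

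\bibitem[Cas73]{Cas} W. Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem[Gel70]{Gel} S. I. Gelfand, \emph{Representations of the full linear group over a finite field}, Mat. Sb. \textbf{83} (1970), 15--41.

\bibitem[GK25]{GK} J. Girsch and R. Kurinczuk, \emph{Newforms in cuspidal representations}, arXiv:2502.00116.

\bibitem[Gro26]{Gro} A. Groutides, \emph{Local newforms, Pa\v{s}k\={u}nas--Stevens Whittaker functions, and explicit test vectors for $\GL(n)\times\GL(n)$}, arXiv:2610.08633.

\bibitem[Jac12]{Jac} H. Jacquet, \emph{A correction to Conducteur des repr\'esentations du groupe lin\'eaire}, Pacific J. Math. \textbf{260} (2012), 515--525.

\bibitem[JPSS81]{JPSS} H. Jacquet, I. I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem[KR14]{KR} A. Knightly and C. Ragsdale, \emph{Matrix coefficients of depth-zero supercuspidal representations of $\GL(2)$}, Involve \textbf{7} (2014), 669--690.

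\bibitem[Mat13]{Mat} N. Matringe, \emph{Essential Whittaker functions for $\GL(n)$}, Doc. Math. \textbf{18} (2013), 1191--1214.

\bibitem[PS08]{PS} V. Pa\v{s}k\={u}nas and S. Stevens, \emph{On the realization of maximal simple types and epsilon factors of pairs}, Amer. J. Math. \textbf{130} (2008), 1211--1261.

\bibitem[Ree91]{Ree} M. Reeder, \emph{Old forms on $\GL_n$}, Amer. J. Math. \textbf{113} (1991), 911--930.

\bibitem[Vig96]{Vig} M.-F. Vign\'eras, \emph{Repr\'esentations $\ell$-modulaires d'un groupe r\'eductif $p$-adique avec $\ell\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.

\end{thebibliography}
\end{document}
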